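\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sN}{\mathsf N}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
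\renewcommand{\Im}{\operatorname{Im}}

\title[The Gelfand measure with a macroscopic inner diagram]{Exact Difference
Degrees and Macroscopic Inner Diagrams for the Gelfand Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xiong bounded the degree of polynomial observables under a difference
operator on Young's lattice. They deduced a limit shape and Gaussian
fluctuations for the Gelfand measure above a fixed inner diagram. We show that
this degree is exactly Kerov's degree. We then let the inner diagram grow at
the same rate as the outer one, with an arbitrary Lipschitz profile. The limit
shape is given by a double obstacle problem in a strip. The content statistics
are asymptotically Gaussian, and their covariance is a Dirichlet integral over
the region where neither obstacle is touched.
\end{abstract}

\maketitle

\section{Introduction}

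Let \(f^{\lambda/\mu}\) be the number of standard tableaux of shape
\(\lambda/\mu\). The skew Gelfand measure is the probability law
\[
 M_{\mu,n}(\lambda)\propto f^{\lambda/\mu},\qquad |\lambda/\mu|=n.
\]
It governs the shape of a uniform standard tableau whose first \(m=|\mu|\)
entries are prescribed. M\'eliot found the limit shape and the Gaussian
fluctuations for \(\mu=\varnothing\) \cite{Meliot}; see also \cite{Raposo}.
Han and Xiong proved that polynomial observables are annihilated by powers of
a difference operator, and derived from this the same limit laws for every
\emph{fixed} \(\mu\) \cite[Theorems 1.3, 1.9 and 1.10]{HX}.

We improve both parts of their work. Their degree bound is replaced by an
equality. Their limit theorems are extended to all inner diagrams with
\(O(\sqrt n)\) rows and columns, so that \(m\) may be any multiple of \(n\).
In this range both the limit shape and the covariance depend on \(\mu\).

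\subsection{Diagrams and observables}

We write \(c(\square)\) for the content of a box and \(h_i(\lambda)\) for the
number of boxes of content \(i\). The integers \(\lambda_j-j\) are the
\emph{particles} of \(\lambda\), and the other integers are its \emph{holes}.
Adding a box of content \(i\) moves a particle from \(i-1\) to \(i\). The
Russian profile \(\lambda(s)\) equals \(|s|\) for large \(|s|\). Its slope on
\([i,i+1]\) is \(-1\) if \(i\) is a particle and \(1\) otherwise. With
\(\lambda^\pm\) running over the diagrams that have one box more or less, the
operator of \cite{HX} is
\[
 Dg(\lambda)=\sum_{\lambda^+}\bigl(g(\lambda^+)-g(\lambda)\bigr)
            +\sum_{\lambda^-}\bigl(g(\lambda)-g(\lambda^-)\bigr),
\]
and \(\deg_Dg\) is the largest \(d\) with \(D^dg\ne0\). The corner polynomials
of \cite{HX} have as a linear basis the normalized characters \cite{IO}
\[
 \Sigma_\rho(\lambda)=N(N-1)\cdots(N-|\rho|+1)\,
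 \frac{\chi^\lambda(\rho\cup1^{N-|\rho|})}{f^\lambda},\qquad N=|\lambda|.
\]
The corner weight of \(\Sigma_\rho\) is \(|\rho|+\ell(\rho)\). Its \emph{Kerov
degree} is \(|\rho|+m_1(\rho)\), where \(m_r(\rho)\) counts the parts equal to
\(r\).

\subsection{Exact difference degrees}

Theorem 1.3 of \cite{HX} bounds \(\deg_D\) by the corner weight and shows that
the bound is attained when a certain scalar is nonzero. The next result covers
every corner polynomial. Let \(\cG=\sum_\lambda s_\lambda\) be the sum of all
Schur functions, let \(e_r=\one_{\{r\text{ odd}\}}\), and let \(Z\) be a
standard Gaussian variable.

\begin{theorem}[Exact degree and highest difference]\label{thm:degree}
Let \(g=\sum_\rho a_\rho\Sigma_\rho\ne0\) and
\(d=\max\{|\rho|+m_1(\rho):a_\rho\ne0\}\). Then \(\deg_Dg=d\), and
\[
 \sum_\lambda D^dg(\lambda)\,s_\lambda
 =d!\,\cG\sum_{|\rho|+m_1(\rho)=d}a_\rho
   \prod_{r\ge2}\E\bigl(2p_r+e_r+\sqrt r\,Z\bigr)^{m_r(\rho)} .
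\]
\end{theorem}

For example, \(\Sigma_{(3^j)}\) has weight \(4j\) and difference degree
\(3j\).

\subsection{The limit shape}

From now on \(\mu\) depends on \(n\), and we assume that for a constant \(L\)
\begin{equation}\label{eq:H}
 \mu_1,\ \ell(\mu)\le L\sqrt n,\qquad
 n^{-1/2}\mu(\sqrt n\,s)\longrightarrow\omega_0(s)\quad\text{uniformly}.
\end{equation}
The second condition always holds along a subsequence. Any \(1\)-Lipschitz
function that equals \(|s|\) for large \(|s|\) can occur as \(\omega_0\). Put
\(\varrho_0=(1-\omega_0')/2\in[0,1]\).

For \(\tau>0\) consider the strip of points \(\zeta=s+\ii y\) with
\(|y|\le\tau\), and the function
\[
 b(y)=2\sqrt{\tau^2-y^2}-2|y|\arccos(|y|/\tau).
\]
We look for a continuous function \(U\) on the strip such that, in the sense
of distributions in its interior,
\begin{equation}\label{eq:obstacle}
 0\le U\le b,\qquad
 \Delta U=\frac{\one_{\{U>0\}}+\one_{\{U=b\}}}{\sqrt{\tau^2-y^2}}
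           -2\pi\varrho_0(s)\,\delta_0(y).
\end{equation}
Let \(\cD=\{0<U<b\}\). The map \(w(u,\theta)=u-\tau e^{\ii\theta}\) covers the
open strip twice by the cylinder \(\R\times(\R/2\pi\mathbb Z)\). Define
\begin{equation}\label{eq:W}
 W=\begin{cases}\one_{\{U>0\}}(w),&\cos\theta>0,\\
                \one_{\{U=b\}}(w),&\cos\theta<0,\end{cases}
 \qquad \varrho(u)=\int_{-\pi}^\pi W(u,\theta)\frac{d\theta}{2\pi}.
\end{equation}

\begin{theorem}[Limit shape for an arbitrary inner profile]\label{thm:shape}
Assume \eqref{eq:H}. For each \(\tau>0\), problem \eqref{eq:obstacle} has a
unique solution, and \(\cD=\{|y|<Y(s)\}\) for a continuous compactly supported
function \(Y\). There is a profile \(\omega_\tau\), equal to \(|u|\) for large
\(|u|\), with \(\omega_\tau'=1-2\varrho\). Exactly one \(\tau\) satisfies
\(\int(\omega_\tau-\omega_0)=2\). For this \(\tau\), under \(M_{\mu,n}\),
\[
 \sup_u\bigl|n^{-1/2}\lambda(\sqrt n\,u)-\omega_\tau(u)\bigr|
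 \longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

\subsection{Gaussian fluctuations}

Keep this value of \(\tau\). For \(\zeta\in\partial\cD\) put
\(u(\zeta)=s+\sqrt{\tau^2-y^2}\) if \(U(\zeta)=0\), and
\(u(\zeta)=s-\sqrt{\tau^2-y^2}\) if \(U(\zeta)=b(y)\). For a real smooth
function \(\varphi\) on \(\R\), let \(\widehat\varphi\) be harmonic in \(\cD\)
with boundary values \(\varphi(u(\zeta))\). Set
\[
 \cE(\varphi,\psi)=\frac1{2\pi}\int_\cD
    \nabla\widehat\varphi\cdot\nabla\widehat\psi\;ds\,dy .
\]

\begin{theorem}[Fluctuations for an arbitrary inner profile]\label{thm:clt}
Assume \eqref{eq:H} and sample \(\lambda\) from \(M_{\mu,n}\). For real smooth
\(\varphi\) with \(\varphi'\) of polynomial growth, put
\[
 X_n(\varphi)=n^{-1/2}\sum_{\square\in\lambda/\mu}
                 \varphi'\bigl(c(\square)/\sqrt n\bigr).
\]
The variables \(X_n(\varphi)-\E X_n(\varphi)\) converge jointly, in law and in
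all mixed moments, to centered Gaussian variables with the finite covariances
\[
 \cE(\varphi,\psi)-
 \frac{\cE(\varphi,\mathrm{id})\,\cE(\psi,\mathrm{id})}
      {\cE(\mathrm{id},\mathrm{id})},\qquad \mathrm{id}(u)=u .
\]
\end{theorem}

Let \(\Omega\) be the Logan--Shepp--Vershik--Kerov curve, and define
polynomials by \(\mathsf u_{r-1}(2\cos\theta)=\sin r\theta/\sin\theta\).

\begin{corollary}[Inner diagrams with the Plancherel profile]\label{cor:ellipse}
Let \(N=m+n\), \(m/N\to t\in[0,1)\) and \(\mu_1,\ell(\mu)=O(\sqrt N)\). If
\(t>0\), suppose that \(m^{-1/2}\mu(\sqrt m\,s)\to\Omega(s)\) uniformly. Then
\(N^{-1/2}\lambda(\sqrt N\,s)\to\Omega(s)\) uniformly in probability. After
centering, the sums
\(N^{-1/2}\sum_{\square\in\lambda}\mathsf u_{r-1}(c(\square)/\sqrt N)\),
\(r\ge2\), converge to independent Gaussian variables with variances
\[
 \frac2r\cdot\frac{1-t^r}{1+t^r}.
\]
\end{corollary}

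Thus the variances \(2/r\) of \cite[Theorem 1.10]{HX} persist in the whole
range \(m=o(N)\) allowed by \eqref{eq:H}, and this range cannot be enlarged.
For \(r=2\), the content sum has variance asymptotic to
\(N^2(1-t^2)/(1+t^2)=N^2(1-2t^2+\cdots)\). The second term matches the
correction \(-2m(m-1)\) found for fixed \(\mu\) in \cite[Theorem 1.11]{HX}.

\subsection{Method and organization}

Character expansions for growing inner diagrams were studied by Dousse and
F\'eray \cite{DF}, who obtained asymptotic series for \(m=o(N^{1/3})\). Sun
proved limit shapes for tableaux whose two boundaries are both prescribed
\cite{Sun}. Limit shapes with a free boundary are known for certain lozenge
tilings \cite{DFR,Panova}. We use neither a character expansion nor a
correlation kernel in closed form. Our starting point is that the numbers
\(f^{\lambda/\mu}\) are, up to normalization, the Pl\"ucker coordinates of an
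invariant subspace of a bidiagonal matrix.

Section~\ref{sec:degree} proves Theorem~\ref{thm:degree} with the
cut-and-join operators of \cite{MMN}. Section~\ref{sec:poisson} gives
correlation inequalities, and encodes two independent diagrams by one
determinantal pair, as in the superposition identities of Forrester and Rains
\cite{FR}. Section~\ref{sec:shape} derives the obstacle problem from a
resolvent estimate. Obstacle problems play a similar role for planar
polynomial ensembles \cite{HM}, and the function \(e^G\) used there is an
analogue of the complex slope of \cite{KO}. Section~\ref{sec:form} identifies
a commutator form with \(\cE\). It uses trace identities of the Berger--Shaw
and Helton--Howe type \cite{BS,HH}; commutators were applied to central limit
theorems by Breuer and Duits \cite{BD}. Section~\ref{sec:clt} completes the
proofs.

\section{The exact difference degree}\label{sec:degree}

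\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Identify a function \(g\) with the series \(\sum_\lambda g(\lambda)s_\lambda\).
Pieri's rule gives \(D=\partial/\partial p_1-p_1-1\), and Littlewood's identity
\cite[Section I.5]{Mac} gives
\(\cG=\exp\sum_r(e_rp_r/r+p_r^2/2r)\). Hence
\(D(\cG H)=\cG\,\partial H/\partial p_1\). It follows that \(\deg_Dg\) is the
degree in \(p_1\) of \(\cG^{-1}\sum_\lambda g(\lambda)s_\lambda\).

Let \(\sigma\in S_k\) have cycle type \(\rho\). For \(\alpha\in S_k\) and
positive integers \(j=(j_1,\dots,j_k)\), put
\[
 p_{\alpha,j}=\prod_Cp_{j(C)},\qquad
 \partial_{\alpha,j}=\prod_Cj(C)\frac{\partial}{\partial p_{j(C)}},\qquad
 j(C)=\sum_{i\in C}j_i,
\]
where \(C\) runs over the cycles of \(\alpha\). We claim that
\(\mathsf W=\sum_{\alpha,j}p_{\sigma\alpha,j}\partial_{\alpha,j}\) multiplies
\(s_\lambda\) by \(\Sigma_\rho(\lambda)\). An injection \(a:[k]\to[N]\)
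transports \(\sigma\) to \(\sigma_a\in S_N\). Given \(\pi\in S_N\), let
\(\alpha\) be the first-return map of \(\pi\) on the image of \(a\), and let
\(j_i\) be the return times. The operator \(\partial_{\alpha,j}\), applied to
the power sum \(p_\pi\), counts the injections with these data and deletes the
marked cycles. The product \(\sigma_a\pi\) has first-return map
\(\sigma\alpha\) and the same return times. Hence
\(\mathsf Wp_\pi=\sum_ap_{\sigma_a\pi}\). The central element
\(\sum_a\sigma_a\) acts by \(\Sigma_\rho(\lambda)\) in the representation
\(\lambda\), so the Frobenius formula proves the claim.

We must therefore study \(\cG^{-1}\mathsf W\cG\). Note that
\(\cG^{-1}(r\,\partial/\partial p_r)^a\cG=\E(p_r+e_r+\sqrt rZ)^a\). The term
indexed by \((\alpha,j)\) thus has degree
\[
 \#\{i:j_i=1,\ \alpha(i)=i\}+\#\{i:j_i=1,\ \sigma\alpha(i)=i\}
\]
in \(p_1\). A point counted twice is fixed by \(\sigma\), so this is at most
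\(k+m_1(\rho)\). Equality means that all \(j_i\) are \(1\) and that \(\alpha\)
and \(\sigma\alpha\) have disjoint supports, whose union is the support of
\(\sigma\). Equivalently, \(\alpha^{-1}\) is the product of a subset of the
nontrivial cycles of \(\sigma\). Summing over these subsets, the coefficient
of \(p_1^{k+m_1(\rho)}\) is
\(\prod_{r\ge2}\E(2p_r+e_r+\sqrt rZ)^{m_r(\rho)}\). Its leading monomial is
\(\prod_{r\ge2}(2p_r)^{m_r(\rho)}\). Partitions of equal Kerov degree have
distinct leading monomials, so these coefficients are linearly independent.
Both assertions follow.
\end{proof}

\section{Poissonization and correlation inequalities}\label{sec:poisson}

Until Section~\ref{sec:fixed} we work with a parameter \(x\to\infty\) and
assume \eqref{eq:H} with \(x\) in place of \(\sqrt n\). This is the case
\(\tau=1\); for \(x\sim\tau\sqrt n\) one dilates all lengths by \(\tau\),
which preserves \eqref{eq:obstacle} and Dirichlet integrals. Put
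\[
 \Psi_\nu(\lambda)=\frac{x^{|\lambda/\nu|}f^{\lambda/\nu}}{|\lambda/\nu|!},
 \qquad\Psi=\Psi_\mu,\qquad
 X[g](\lambda)=\frac1x\sum_ig(i/x)h_i(\lambda).
\]
For \(\beta=1,2\), let \(\PP_\beta\) be the law proportional to
\(\Psi^\beta\). Conditioning \(\PP_1\) on \(|\lambda/\mu|=n\) gives
\(M_{\mu,n}\).

\subsection{A random involution}

Fix a standard tableau of shape \(\mu\). Under the Robinson--Schensted
correspondence, its extensions correspond to the involutions whose subword of
letters \(\le m\) has this insertion tableau; this observation is used in
\cite{MMW}. The condition involves only the \emph{core} of the involution:
the cycles meeting \([m]\), with the relative order of their \(d\) letters
above \(m\).

Choose an admissible core with probability proportional to \(x^d/d!\), and
place these \(d\) letters at ordered uniform points of \((m,m+1)\). Add \(j\)
fixed points and \(l\) transpositions at independent uniform points of the
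same interval, where \(j\) and \(l\) are independent Poisson variables of
means \(x\) and \(x^2/2\). Each admissible involution of size \(m+n\) then has
probability proportional to \(x^n/n!\). So its shape has law \(\PP_1\), and
\begin{equation}\label{eq:size}
 |\lambda/\mu|=d+j+2l .
\end{equation}

\begin{lemma}\label{lem:involution}
There is \(K_0>L\) such that
\(\PP_1(\max(\lambda_1,\ell(\lambda))\ge r)\le e^{-r}\) for \(r\ge K_0x\). If
\(g\in C_c^1(\R)\), adding one fixed point or transposition changes \(X[g]\)
by at most \(C_g/x\).
\end{lemma}
\begin{proof}
A monotone subsequence has at most \(Lx\) values in \([m]\) and, by symmetry,
at most \(Lx\) positions there. Its remaining points are either among the
\(j\) fixed points or in one of two mirror Poisson processes of intensity
\(x^2\). Each process has on average at most \(2x^{2p}/p!^2\) monotone
\(p\)-tuples. This gives the tail bound.

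By Greene's theorem \cite{Greene}, \(\lambda_1+\dots+\lambda_r\) is the
largest size of a union of \(r\) increasing subsequences. Inserting one point
changes it by \(0\) or \(1\). Reading down the rows, boxes are therefore
alternately added and removed, with weakly decreasing contents. The change in
\(xX[g]\) is at most \(\|g\|_\infty+\int|g'|\).
\end{proof}

\subsection{Monotonicity}

Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP} proved that
\[
 s_{(\lambda\cup\lambda')/(\nu\cup\nu')}\,s_{(\lambda\cap\lambda')/(\nu\cap\nu')}
 -s_{\lambda/\nu}\,s_{\lambda'/\nu'}
\]
is Schur nonnegative; here \(\cup\) and \(\cap\) refer to sets of boxes. Every
Schur-positive specialization of \(s_{\lambda/\nu}\), in particular
\(\Psi_\nu(\lambda)\), is thus log-supermodular in the pair \((\nu,\lambda)\).
The FKG and Holley inequalities \cite{FKG,Holley} apply to products of such
weights, first in a finite box and then in the limit. They show that
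increasing functions are positively correlated, and that the law proportional
to \(\Psi^{\beta-1}\Psi_{\mu^-}\) is stochastically smaller than
\(\PP_\beta\).

\begin{lemma}[Variance bound]\label{lem:variance}
Let \(\mathcal C_i\) be the event that exactly one of \(i-1,i\) is a particle.
For \(\beta=1,2\) and bounded \(g\),
\[
 \Var_\beta X[g]\le\frac{\|g\|_\infty}x\sum_i|g(i/x)|\,\PP_\beta(\mathcal C_i).
\]
\end{lemma}
\begin{proof}
All \(\Cov_\beta(h_i,h_j)\) are nonnegative and \(\sum_jh_j=|\lambda|\). So it
suffices to prove \(\Cov_\beta(h_i,|\lambda|)\le x\PP_\beta(\mathcal C_i)\).
Put \(\bar h=h_i-\E_\beta h_i\). The branching rules read
\[
 |\lambda/\mu|\Psi(\lambda)=x\sum_{\lambda^-}\Psi(\lambda^-),\qquad
 \sum_{\lambda^+}\Psi(\lambda^+)=x\Psi(\lambda)+\sum_{\mu^-}\Psi_{\mu^-}(\lambda).
\]
The second rule and the stochastic comparison above give
\begin{equation}\label{eq:sign}
 \sum_\lambda\bar h(\lambda)\Psi(\lambda)^{\beta-1}
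       \sum_{\lambda^+}\Psi(\lambda^+)\le0 .
\end{equation}
For \(\beta=1\), the first rule shows that the covariance is
\(x\E_1\sum_{\lambda^+}\bar h(\lambda^+)\). A diagram has one more addable
than removable box, so
\[
 \sum_{\lambda^+}\bar h(\lambda^+)
 =\bar h(\lambda)+\sum_{\lambda^-}\bar h(\lambda^-)+\one_{\mathcal C_i}.
\]
The middle term has nonpositive mean by \eqref{eq:sign}. For \(\beta=2\), the
first rule and \eqref{eq:sign} bound the covariance by
\(x\sum\Psi(\lambda)\Psi(\lambda^+)/\sum\Psi^2\), where the numerator runs
over pairs differing by a box of content \(i\). Now use
\(2\Psi(\lambda)\Psi(\lambda^+)\le\Psi(\lambda)^2+\Psi(\lambda^+)^2\).
\end{proof}

\subsection{Two copies}

For \(0\le q\le1\), let \(a_q\) be the Schur-positive specialization in which
the complete symmetric functions have generating series \((1+qz)/(1-qz)\).
Then \(s_{\kappa/\lambda}(a_q)=q^{|\kappa/\lambda|}s_{\kappa/\lambda}(a_1)\).
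This vanishes unless \(\kappa/\lambda\) is a vertical strip followed by a
horizontal strip, in which case \(J_i=h_i(\kappa)-h_i(\lambda)\in\{0,1\}\).
Define a law on pairs by
\[
 \QQ_q(\kappa,\lambda)\propto
       \Psi(\kappa)\,s_{\kappa/\lambda}(a_q)\,\Psi(\lambda).
\]
Under \(\QQ_0\), \(\kappa=\lambda\) has law \(\PP_2\).

Let \(k\) be even. On \(\ell^2(\{-k,\dots,k-1\})\), with basis
\((\mathbf e_i)\), let \(S\) be the truncated shift
\(\mathbf e_i\mapsto\mathbf e_{i+1}\). Let \(\mathsf B\) be the \(2k\times k\)
matrix with columns \(e^{xS}\mathbf e_i\), where \(i\) runs over the particles
of \(\mu\). For diagrams in the \(k\times k\) box, the Jacobi--Trudi formula
shows that \(\Psi(\lambda)\) is the maximal minor of \(\mathsf B\) indexed by
the particles of \(\lambda\). Likewise \(s_{\kappa/\lambda}(a_q)\) is the
\((\kappa,\lambda)\) minor of \(T_q=(1+qS)(1-qS)^{-1}\).

\begin{lemma}\label{lem:double}
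\textup{(a)} Let \(\lambda^1,\lambda^2\) be independent with law \(\PP_1\).
Under \(\QQ_1\), the sequence \((h_i(\kappa)+h_i(\lambda))_i\) has the law of
\((h_i(\lambda^1)+h_i(\lambda^2))_i\). In particular \(\E J_i\le1/2\).

\textup{(b)} As \(q\) increases, \(\kappa\) increases and \(\lambda\)
decreases stochastically.
\end{lemma}
\begin{proof}
Let \(\mathsf Y\) be a diagonal matrix of indeterminates and
\(\epsilon=(\operatorname{sgn}(j-i))_{i,j}\). By the minor summation formula
\cite{Stembridge}, the sum of the maximal minors of \(\mathsf{YB}\) is the
Pfaffian of \(\mathsf B^{\mathsf T}\mathsf Y\epsilon\mathsf{YB}\). The matrix
\(T_1\) is \(\epsilon^{\mathsf T}\) plus the all-ones matrix. Adding a
symmetric matrix of rank one does not change the determinant of a skew matrix
of even order. The square of the Pfaffian is therefore
\(\det(\mathsf B^{\mathsf T}\mathsf YT_1\mathsf{YB})\). Expand this by the
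Cauchy--Binet formula and let \(k\to\infty\). The particles of
\((\kappa,\lambda)\) and of \((\lambda^1,\lambda^2)\) then have the same law
as multisets, which is the first claim. Thus \(J_i\) is distributed as the
parity of a sum of two independent identically distributed integers, and
\(\E J_i\le1/2\).

By the skew Cauchy identities \cite[Section I.5]{Mac}, the marginals of
\(\kappa\) and \(\lambda\) are proportional to
\[
 \sum_\nu q^{|\nu|}s_{\nu/\mu}(a_1)\Psi_\nu(\kappa)\Psi(\kappa),\qquad
 \sum_\nu q^{-|\nu|}s_{\mu/\nu}(a_1)\Psi_\nu(\lambda)\Psi(\lambda).
\]
The summands are log-supermodular, so FKG gives (b).
\end{proof}

It follows that \(|\E_1h_i-\E_2h_i|\le1\). Also \(\kappa\) is stochastically
contained in \(\lambda^1\cup\lambda^2\), so the tail bound of
Lemma~\ref{lem:involution} holds up to a factor \(2\) for \(\PP_2\) and every
\(\QQ_q\). Fix \(K=K_0+10\) and an even \(k\sim Kx\). Conditioning these laws
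on the \(k\times k\) box changes them by \(O(e^{-cx})\) in total variation,
and changes the centered moments of \(X[g]\) by \(o(1)\) for bounded \(g\).
All matrix computations below refer to the conditioned laws.

\section{The limit shape}\label{sec:shape}

\subsection{An invariant subspace}

Let \(V\) be the column space of \(\mathsf B\), let \(P\) be the orthogonal
projection on \(V\), and put \(Q=1-P\). Then \(\PP_2\) is the determinantal
process with kernel \(P\). With \(\sN=\operatorname{diag}(i/x)\), set
\[
 A=e^{xS}\sN e^{-xS}=\sN-S .
\]
The space \(V\) is invariant under \(A\). The eigenvalues of \(A\) on \(V\)
are the particles of \(\mu\) divided by \(x\), and those of \(QAQ\) on
\(V^\perp\) are its holes divided by \(x\).

Write \(\|\cdot\|_2\) for the Hilbert--Schmidt norm. By
Lemma~\ref{lem:variance}, \(\|Q\sN P\|_2^2=x^{-2}\Var_2|\lambda|\) is bounded.
Moreover \(QSP=Q\sN P\), and every matrix \(M\) satisfies
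\begin{equation}\label{eq:trace}
 \|PMQ\|_2^2-\|QMP\|_2^2=\tr P[M,M^*].
\end{equation}
Taking \(M=S\), we obtain
\begin{equation}\label{eq:HS}
 \|[P,\sN]\|_2+\|[P,S]\|_2\le C .
\end{equation}
On the rows and columns with \(|i|>K_0x+1\), the tail bound shows that \(P\)
is exponentially close to the coordinate projection on the negative sites. We
call this property \emph{confinement}.

For a smooth function \(\varphi(u,\theta)\) on the cylinder, define
\[
 \Op(\varphi)_{i+l,i}=\int\varphi(i/x,\theta)e^{-\ii l\theta}\frac{d\theta}{2\pi}.
\]
Thus \(\sN\), \(S\) and \(A\) have the symbols \(u\), \(z=e^{\ii\theta}\) and
\(w=u-z\). Suppose that \(\varphi\) is supported in \(|u|\le K-1\). Taylor's
formula and the rapid decay of Fourier coefficients give, with errors
\(O(1/x)\) in operator norm,
\begin{equation}\label{eq:calculus}
\begin{gathered}
 \Op(\varphi)^*\approx\Op(\bar\varphi),\qquad
 \Op(\varphi)\Op(\psi)\approx\Op(\varphi\psi),\\
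 x[\Op(\varphi),\Op(\psi)]\approx
 -\ii\Op(\varphi_u\psi_\theta-\varphi_\theta\psi_u).
\end{gathered}
\end{equation}
The dimension is \(O(x)\), so such errors tend to zero in \(\|\cdot\|_2\).
Along a subsequence,
\begin{equation}\label{eq:weyl}
 x^{-1}\tr P\Op(\varphi)\longrightarrow
 \int_{|u|<K}W\varphi\,\frac{du\,d\theta}{2\pi}
\end{equation}
for some \(W\) with \(0\le W\le1\), which is even in \(\theta\) because \(P\)
is real. We shall see that \(W\) is the function in \eqref{eq:W}.

\subsection{A resolvent estimate}

For \(|s|\le K-1\) define
\begin{equation}\label{eq:potential}
 U(\zeta)=\int_{|u|<K}W\log|\zeta-w|\,\frac{du\,d\theta}{2\pi}
          -\int_{-K}^K\varrho_0(u)\log|\zeta-u|\,du .
\end{equation}
This function is continuous. The first integral is even \(C^1\), because
\(\{|\zeta-w|<r\}\) has measure \(O(r^{3/2})\) uniformly in \(\zeta\). Put
\(b=0\) for \(|y|\ge1\). Jensen's formula and a direct integration give
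\[
 \int\Bigl(\int\log|\zeta-w|\frac{d\theta}{2\pi}-\log|\zeta-u|\Bigr)du
 =\int\log^+\frac1{|\zeta-u|}\,du=b(y).
\]
So replacing \((W,\varrho_0)\) by \((1-W,1-\varrho_0)\) changes \(U\) into
\(b-U\).

\begin{lemma}\label{lem:resolvent}
Let \(R=(A-\zeta)^{-1}\). Uniformly for \(|s|\le K-1\) and
\(x^{-2}\le|y|\le2\),
\[
 \|RP\|\le e^{xU(\zeta)+o(x)},\qquad \|QR\|\le e^{x(b-U)(\zeta)+o(x)} .
\]
In particular \(0\le U\le b\).
\end{lemma}
\begin{proof}
Let \(\sigma_1\ge\dots\ge\sigma_k\) be the singular values of \(A-\zeta\) on
\(V\). Their product is \(\prod_i|i/x-\zeta|\), taken over the particles of
\(\mu\), and \(\|RP\|=1/\sigma_k\). Hence, for \(\varepsilon>0\),
\[
 \log\|RP\|\le\sum_r\log\max(\sigma_r,\varepsilon)-\log\varepsilon
               -\sum_i\log|i/x-\zeta| .
\]
By \eqref{eq:HS}, removing the inner factors \(P\) from a word in \(PAP\) and
\(PA^*P\) changes its trace by \(o(x)\). So \eqref{eq:weyl} and polynomial
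approximation show that the first sum, divided by \(x\), tends to the integral
of \(W\log\max(|\zeta-w|,\varepsilon)\). The last sum, divided by \(x\), tends
to the last integral in \eqref{eq:potential}; the singularity is harmless
because the particles are distinct integers and \(|y|\ge x^{-2}\). These
limits hold along every convergent sequence of points \(\zeta\). Letting
\(\varepsilon\to0\) proves the first bound. The second follows in the same
way, since \(QR=QRQ\) inverts \(QAQ-\zeta\) on \(V^\perp\). Both norms are at
least \(1/\|A-\zeta\|\), which gives the last claim.
\end{proof}

Define the open sets
\[
 O_+=\{\cos\theta>0,\ U(w)>0\},\qquad O_-=\{\cos\theta<0,\ U(w)<b(\Im w)\}.
\]

\begin{lemma}\label{lem:support}
Let \(\varphi\) be smooth with compact support in \(|u|<K-2\). If the support
lies in \(O_+\), then \(\|Q\Op(\varphi)\|_2\to0\). If it lies in \(O_-\), then
\(\|\Op(\varphi)P\|_2\to0\).
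\end{lemma}
\begin{proof}
In the first case, take \((i/x,\theta)\) in the support with
\(|\sin\theta|\ge x^{-2}\), and put \(\zeta=i/x-z\). The matrix \(R\) is lower
triangular, with \(R_{aj}=\prod_{r=j}^a(r/x-\zeta)^{-1}\). Let \(j\) be the
least integer with \(|j/x-\zeta|<1\), and put \(v=R\mathbf e_j/R_{ij}\). A
Riemann sum gives \(|R_{ij}|=e^{xb+o(x)}\). Hence
\(\|Qv\|\le e^{-xU(\zeta)+o(x)}\le e^{-cx}\).

For \(i+l\ge j\) we have \(v_{i+l}=z^{-l}g_l(\theta)\), where
\[
 g_l=\prod_{r=1}^l\Bigl(1+\frac r{xz}\Bigr)^{-1}\quad(l\ge0),\qquad
 g_l=\prod_{r=0}^{|l|-1}\Bigl(1-\frac r{xz}\Bigr)\quad(l<0).
\]
On the support, \(\cos\theta\) is bounded below. For a small fixed
\(\varepsilon\) it follows that \(|g_l|\le Ce^{-cl^2/x}\) for
\(|l|\le\varepsilon x\), and that the other entries of \(v\) are
\(O(e^{-cx})\). For \(|l|\le\varepsilon x\), the function \(\log g_l\) and its
\(\theta\)-derivatives are \(O(l^2/x)\). So \(g_l-1\) and its first three
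derivatives are \(O(l^2/x)\). Three integrations by parts give, for
\(l\ne0\),
\[
 \int\varphi(i/x,\theta)z^{-l}(g_l-1)\,d\theta=O\bigl(1/(x|l|)\bigr).
\]
Thus \(\Op(\varphi)\mathbf e_i\) is within \(O(1/x)\) of
\(\int\varphi(i/x,\theta)\,v\,d\theta/2\pi\); the excluded angles contribute
\(O(x^{-3/2})\). We get \(\|Q\Op(\varphi)\mathbf e_i\|=O(1/x)\), and we sum
the squares over the \(O(x)\) columns.

In the second case use row \(a\) of \(R\), where \(a\) is the largest integer
with \(|a/x-\zeta|<1\), and divide it by \(R_{ai}\). Its product with \(P\)
has norm at most \(e^{x(U-b)+o(x)}\). Its entry in column \(i+l\) is
\(\prod_{r=0}^{l-1}(z+r/x)\) for \(l\ge0\) and
\(\prod_{r=1}^{|l|}(z-r/x)^{-1}\) for \(l<0\). Since \(\cos\theta<0\), the
same estimates apply to the rows of \(\Op(\varphi)\).
\end{proof}

\subsection{The obstacle problem}

Lemma~\ref{lem:support} gives \(W=1\) on \(O_+\) and \(W=0\) on \(O_-\).
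Confinement then forces \(U=0\) for \(K_0<s<K-3\) and \(U=b\) for
\(3-K<s<-K_0\). Outside \(|s|<K-3\) we redefine \(U\) by these two formulas.
Let \(W_\pm(\zeta)\) be the values of \(W\) at the preimages of \(\zeta\) with
\(\pm\cos\theta>0\). The Jacobian of \(w\) is \(|\cos\theta|\), so
\[
 \Delta U=\frac{W_++W_-}{\sqrt{1-y^2}}-2\pi\varrho_0\,\delta_0(y).
\]
In \(0<|y|<1\), the function \(U\) is locally in the Sobolev space
\(W^{2,2}\). Hence \(\Delta U=0\) almost everywhere on \(\{U=0\}\), and
\(\Delta U=b''=2/\sqrt{1-y^2}\) almost everywhere on \(\{U=b\}\). This proves
\eqref{eq:obstacle} and \eqref{eq:W}.

If \(\widetilde U\) is another solution, then \(U-\widetilde U\) is
subharmonic wherever it is positive. It is bounded and vanishes on the edges
of the strip, so it is nonpositive by the Phragm\'en--Lindel\"of principle.
The solution is therefore unique, and \(W\) does not depend on the
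subsequence. The mean particle density converges weakly to \(\varrho\) under
\(\PP_2\), and also under \(\PP_1\) because \(|\E_1h_i-\E_2h_i|\le1\).

\begin{lemma}[Geometry of \(\cD\)]\label{lem:geometry}
We have \(\cD=\{|y|<Y(s)\}\) with \(Y\) continuous and compactly supported.
For all but countably many \(u\), we have
\(W(u,\theta)=\one_{\{|\theta|<\pi\varrho(u)\}}\) for almost every \(\theta\).
\end{lemma}
\begin{proof}
By symmetry, work in \(y>0\) and put \(\alpha=\arcsin y\), so that
\(b'=2\alpha-\pi\). On \(\cD^+=\cD\cap\{y>0\}\) we have
\(\Delta U=\alpha'(y)\). Hence
\[
 G=U_s+\ii a,\qquad a=\alpha-U_y,
\]
is holomorphic there. At boundary points with \(y>0\), the \(C^1\) function
\(U\) touches an obstacle, so \(G\) equals \(\ii\alpha\) or
\(\ii(\pi-\alpha)\). As \(y\to0\), formula \eqref{eq:potential} shows that
\(a\) is, up to a uniform \(o(1)\), \(\pi\) times the Poisson integral of
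\(\varrho_0\one_{[-K,K]}\). The maximum principle gives \(0\le a\le\pi\).

Now consider the harmonic functions \(\Im e^G-y\) and \(-\Im e^{-G}-y\), which
equal \(e^{\pm U_s}\sin a-y\). They vanish at the boundary points with
\(y>0\), and they are at least \(-y\). So they are nonnegative, that is,
\(\sin a\ge e^{|U_s|}\sin\alpha\). Thus \(\alpha\le a\le\pi-\alpha\), and the
concavity of \(\log\sin\) gives
\[
 |U_s|\tan\alpha\le\min(a-\alpha,\ \pi-\alpha-a)
                   =\min\bigl(-U_y,\ -(b-U)_y\bigr).
\]
The outer inequality is trivial outside \(\cD\). Hence \(U\) and \(b-U\) are
nonincreasing along every rising curve with \(|ds/dy|\le\tan\alpha\). Such
curves include vertical lines and arcs of unit circles centered on \(\R\).

Vertical monotonicity shows that \(\cD=\{|y|<Y(s)\}\), and \(Y\) is lower
semicontinuous because \(\cD\) is open. If \(U\) or \(b-U\) vanishes at a
point with \(0<y<1\), it vanishes in a cone above that point. So \(Y\) is also
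upper semicontinuous.

Monotonicity along circles shows that, for fixed \(u\), the set
\(\{\theta\in(0,\pi):W=1\}\) is \((0,\theta_1)\cup(\pi/2,\theta_2)\) up to
endpoints, with \(\theta_1\le\pi/2\le\theta_2\). The last assertion can fail
only if \(\theta_1<\pi/2<\theta_2\). If \(\theta_1(u)<\pi/2\), then \(U\)
vanishes at a point of the left half of the circle centered at \(u\). It
therefore vanishes in the region above that point between the two unit circles
through it. For every \(u'\) slightly less than \(u\), this gives \(U=0\) near
\(u'+\ii\), and so \(\theta_2(u')=\pi/2\). The exceptional points are thus
isolated from the left, and they form a countable set.
\end{proof}

\section{The commutator form}\label{sec:form}

For smooth \(\varphi\) on the cylinder put
\[
 \cB(\varphi)=\lim\|[P,\Op(\chi\varphi)]\|_2^2,
\]
where \(\chi\) is a smooth cutoff supported in \(|u|\le K-1\) and equal to
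\(1\) for \(|u|\le K_0+1\). By confinement the choice of \(\chi\) does not
matter. By \eqref{eq:HS} and Fourier expansion, the norm is bounded by a
constant times a fixed \(C^r\) norm of \(\chi\varphi\). We pass to a
subsequence along which the limits below exist. The conclusion of this section
does not depend on that subsequence.

\begin{proposition}\label{prop:form}
Let \(\varphi=\varphi(u)\) be real and smooth. Then
\(\cB(\varphi)=\cE(\varphi,\varphi)\), and the infimum of
\(\cB(\varphi-2\Re F(w))\) over polynomials \(F\) is zero.
\end{proposition}

\subsection{Three lemmas}

The first lemma is a decomposition of Beurling--Deny type. We write
\(p=(u,\theta)\), \(\partial_1=\partial_u\) and \(\partial_2=\partial_z\).

\begin{lemma}\label{lem:BD}
There are a positive measure \(\mathfrak n\) on pairs \(p\ne p'\), with
\(\int|p-p'|^2d\mathfrak n<\infty\), and a nonnegative Hermitian matrix
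\((\gamma_{ab})\) of finite measures, all with bounded support, such that
\[
 \cB(\varphi)=\int|\varphi(p)-\varphi(p')|^2\,d\mathfrak n
              +\int d\gamma[\varphi],\qquad
 \gamma[\varphi]=\sum_{a,b=1}^2\overline{\partial_a\varphi}\,
                  \partial_b\varphi\;\gamma_{ab}.
\]
\end{lemma}
\begin{proof}
The matrices \(H_1=[\sN,P]\) and \(H_2=[S,P]\) are bounded in
\(\|\cdot\|_2\). By confinement, cutoffs act trivially on them in the limit.
Left and right multiplication commute, and by \eqref{eq:calculus} each gives
in the limit a \(*\)-representation of the commutative algebra of symbols. The
spectral theorem provides a nonnegative matrix of measures with
\[
 \lim\tr\bigl(H_a^*\Op(\varphi)H_b\Op(\psi)\bigr)
   =\int\varphi(p)\psi(p')\,d\mathfrak m_{ab}.
\]
Let \(\varphi\) be a polynomial in \(u\) and \(z^{\pm1}\). The Leibniz rule
gives
\(\cB(\varphi)=\sum\int\overline{\varphi_a}\varphi_b\,d\mathfrak m_{ab}\),
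where the divided differences \(\varphi_a(p,p')\) satisfy
\[
 (u-u')\varphi_1+(z-z')\varphi_2=\varphi(p)-\varphi(p'),\qquad
 \varphi_a(p,p)=\partial_a\varphi(p).
\]
The Jacobi identity gives \([\sN,H_2]-[S,H_1]=H_2/x\), which tends to zero.
So, off the diagonal,
\(\mathfrak m_{ab}=\overline{\Delta_a}\Delta_b\,\mathfrak n\) for a positive
measure \(\mathfrak n\), where \(\Delta=(u-u',z-z')\). Let \(\gamma\) be the
restriction of \(\mathfrak m\) to the diagonal. This proves the formula for
polynomials, and approximation in \(C^r\) extends it to smooth symbols.
\end{proof}

\begin{lemma}\label{lem:holomorphic}
Let \(F\) be entire and \(M=\Op(\chi F(w))\). Then \(\|QMP\|_2\to0\), and
\begin{equation}\label{eq:area}
 \cB(F(w))=\tfrac12\cB(2\Re F(w))=\lim\tr P[M,M^*]=\frac1\pi\int_\cD|F'|^2 .
\end{equation}
With \(w'=u-z/2\), we have \(\cB(e^{\ii\xi w'})\le C|\xi|e^{|\xi|}\) for real
\(\xi\) with \(|\xi|\ge1\).
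\end{lemma}
\begin{proof}
Let \(\delta\in\{1,1/2\}\), \(w_\delta=u-\delta z\) and
\(M=\Op(\chi F(w_\delta))\). By \eqref{eq:calculus} and confinement,
\(QMP-QF(\sN-\delta S)P\) tends to zero in \(\|\cdot\|_2\). Choose \(\chi\) to
be a function of \(\Re w_\delta\). Formulas \eqref{eq:calculus} and
\eqref{eq:weyl}, followed by a change of variables, give
\begin{equation}\label{eq:HH}
 \tr P[M,M^*]\longrightarrow
 \frac1\pi\int_{|y|<\delta}(W_+-W_-)\,|F'|^2\,ds\,dy .
\end{equation}
Here \(W_\pm\) now refer to the two preimages under \(w_\delta\). These have
opposite orientations, and their contributions cancel where \(\chi\ne1\),
because \(W_+=W_-\) there. For \(\delta=1\) we have \(QF(A)P=0\) and
\(W_+-W_-=\one_\cD\). So \eqref{eq:trace} gives \eqref{eq:area}.

For \(\delta=1/2\) and \(F(\zeta)=e^{\ii\xi\zeta}\), the limit in
\eqref{eq:HH} is \(O(|\xi|e^{|\xi|})\). It remains to show that
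\(M'=F(\sN-S/2)=e^{xS/2}F(\sN)e^{-xS/2}\) satisfies
\(\|QM'P\|_2\le C|\xi|\). Let \(M'\) act as a derivation on the \(k\)th
exterior power. The component of \(M'\Psi\) orthogonal to \(\Psi\) has norm
\(\|QM'P\|_2\|\Psi\|\). Hence \(\|QM'P\|_2^2\) is the \(\PP_2\)-variance of
\((M'\Psi)(\lambda)/\Psi(\lambda)\).

This ratio is the conditional mean of \(\sum_{i}F(i/x)\), summed over the
particles of an intermediate diagram \(\nu\). Given \(\lambda\), the weight of
\(\nu\) is \(\Psi_\mu(\nu)\Psi_\nu(\lambda)\), both factors taken with
parameter \(x/2\). Up to a constant, the ratio is therefore
\(\sum_ic_i\,\E[h_i(\nu)\mid\lambda]\) with \(|c_i|\le|\xi|/x\). By
log-supermodularity each conditional mean increases with \(\lambda\), and
their sum is \(|\mu|+|\lambda/\mu|/2\). FKG now bounds the variance by
\(\xi^2x^{-2}\Var_2|\lambda|\le C\xi^2\).
\end{proof}

The next lemma is Walsh's theorem \cite{Walsh} with control of the energy. For
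a function \(g\) on \(\C\), write \(\widehat g\) for the harmonic extension of
\(g|_{\partial\cD}\) to \(\cD\).

\begin{lemma}\label{lem:walsh}
If \(g\) is real and Lipschitz, there are harmonic polynomials \(g_r\) with
\(g_r\to\widehat g\) uniformly on \(\overline\cD\) and
\(\int_\cD|\nabla(g_r-\widehat g)|^2\to0\).
\end{lemma}
\begin{proof}
Solve the Dirichlet problem with data \(g\) in the Jordan domain
\(\{|s|<K,\ |y|<Y(s)+1/r\}\). The solutions have bounded Dirichlet integrals,
by Dirichlet's principle. Each point \(\zeta\in\partial\cD\) is within \(1/r\)
of the boundary of this domain. By Beurling's projection theorem
\cite[Section III.9]{GM}, the part of that boundary outside the disc of radius
\(\varepsilon\) about \(\zeta\) has harmonic measure
\(O((r\varepsilon)^{-1/2})\) from \(\zeta\). So the solutions converge to
\(g\) uniformly on \(\partial\cD\), and to \(\widehat g\) uniformly on
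\(\overline\cD\). Runge's theorem replaces them by harmonic polynomials with
the same properties. Their gradients converge weakly in \(L^2(\cD)\), and
suitable convex combinations converge strongly.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:form}}

By Lemma~\ref{lem:support} and confinement, \(\cB\) vanishes on functions
supported in \(O_+\cup O_-\). So \(\mathfrak n\) and \(\gamma\) are carried by
points outside this set. Since \(b>0\) for \(|y|<1\), the map \(w\) is
injective on the complement of \(O_+\cup O_-\), and its image is the strip
minus \(\cD\). Let \(\Gamma\) be the part of this complement lying over
\(\partial\cD\).

\smallskip\noindent\emph{Support.}
By Lemma~\ref{lem:geometry}, \(\C\setminus\overline\cD\) is connected. Take two
disjoint closed discs in it. Runge's theorem gives polynomials that tend to
\(0\) near \(\overline\cD\) and near the second disc, and tend to \(1\), or to
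\(\zeta\), near the first disc. Apply \eqref{eq:area} and Lemma~\ref{lem:BD}
to them. It follows that \(\mathfrak n\) is carried by \(\Gamma\times\Gamma\)
and that \(\gamma[w]\) is carried by \(\Gamma\).

\smallskip\noindent\emph{The local part vanishes.}
By \eqref{eq:area}, every entire \(G\) satisfies
\(\int|G(w)|^2d\gamma[w]\le\pi^{-1}\int_\cD|G|^2\). Let \(E\subset\cD\) be
compact. Choose a polynomial \(G_0\) with all its zeros in \(\cD\) and with a
zero in each of the finitely many components that meet \(E\). Let \(g\) be
Lipschitz and equal to \(\log|G_0|\) on \(\partial\cD\). Then
\(\log|G_0|-\widehat g\) vanishes on \(\partial\cD\), is nonpositive in
\(\cD\), and is at most some \(-c<0\) on \(E\). By Lemma~\ref{lem:walsh} there
is a polynomial \(H\) with \(|\Re H-r\widehat g|\le1\) on \(\overline\cD\).
Take \(G=G_0^re^{-H}\) and let \(r\to\infty\). This bounds the mass of
\(\gamma[w]\) by \(e^4\pi^{-1}\operatorname{area}(\cD\setminus E)\), so
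\(\gamma[w]=0\). Since \(\cB(\bar\varphi)=\cB(\varphi)\), the same argument
gives \(\gamma[\bar w]=0\).

Where \(\cos\theta\ne0\), the forms \(dw\) and \(d\bar w\) are independent, so
\(\gamma=0\) there. On the line \(\theta=\pm\pi/2\), take \(\pm\xi>0\). The
last part of Lemma~\ref{lem:holomorphic} gives
\[
 \xi^2e^{|\xi|}\,\gamma[w'](\{\theta=\pm\pi/2\})\le C|\xi|e^{|\xi|}.
\]
Letting \(|\xi|\to\infty\), we see that \(\gamma[w']\) vanishes on both lines.
As \(dw\) and \(dw'\) are independent, \(\gamma=0\) everywhere.

\smallskip\noindent\emph{Approximation.}
We now have
\(\cB(\varphi)=\int_{\Gamma\times\Gamma}|\varphi(p)-\varphi(p')|^2d\mathfrak n\),
and we use this formula to define \(\cB\) on Lipschitz functions. By
\eqref{eq:area}, \(\cB(g(w))=(2\pi)^{-1}\int_\cD|\nabla g|^2\) for harmonic
polynomials \(g\). For Lipschitz \(g\), Fatou's lemma and
Lemma~\ref{lem:walsh} give
\[
 \cB(g(w)-g_r(w))\le\liminf_{r'\to\infty}\cB(g_{r'}(w)-g_r(w))
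 \longrightarrow0\qquad(r\to\infty).
\]
Hence \(\cB(g(w))=(2\pi)^{-1}\int_\cD|\nabla\widehat g|^2\).

Finally, \(u=\Re w+\cos\theta\). Put
\[
 \varphi_\varepsilon=\varphi\bigl(\Re w+
    \operatorname{sgn}(\cos\theta)\,(|\cos\theta|-\varepsilon)_+\bigr).
\]
On \(\Gamma\) this is a Lipschitz function of \(w\). Indeed,
\(|\cos\theta|=\sqrt{1-y^2}\) there, and the sign is determined by the sets
\(\{U=0\}\) and \(\{U=b\}\), which are at positive distance from each other
away from \(|y|=1\). The functions \(\varphi_\varepsilon\) converge uniformly
to \(\varphi\), with bounded Lipschitz constants on the cylinder. Dominated
convergence gives \(\cB(\varphi-\varphi_\varepsilon)\to0\). The harmonic
extensions thus converge to \(\widehat\varphi\), uniformly and in Dirichlet
norm. Both assertions of the proposition follow.\qed

\section{Gaussian fluctuations}\label{sec:clt}

Let \(g=\varphi'\) be real, smooth and compactly supported, and abbreviate
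\(X=X[g]\) and \(\cE(\varphi)=\cE(\varphi,\varphi)\).

\subsection{The determinantal pair}

For \(q<1\), the Hermitian part of \(T_q\) is at least \((1-q)/(1+q)\). This
bound degenerates at \(q=1\), which we shall reach by monotonicity.

\begin{lemma}\label{lem:qclt}
Fix \(q<1\) and \(t\in\R\). Under \(\QQ_q\),
\(\log\E e^{t(X(\kappa)-\E X(\kappa))}\to t^2\cE(\varphi)/4\).
\end{lemma}
\begin{proof}
Up to a constant, \(X(\kappa)\) is the sum of
\(\Phi_{ii}=x^{-1}\sum_{j\le i}g(j/x)\) over the particles of \(\kappa\). The
diagonal matrix \(\Phi\) equals \(\varphi(\sN)\) plus a scalar plus
\(O(1/x)\). With \(G=e^{t\Phi}T_q\), the Laplace transform is proportional to
\(\det(PGP|_V)\). Since \([e^{t\Phi/2},T_q]=O(1/x)\), the Hermitian part of
\(G\) is bounded below by a positive constant, locally uniformly in \(t\). So
\(\Pi=GP(PGP)^{-1}P\) is a bounded idempotent with kernel \(V^\perp\), and
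\[
 \frac{d^2}{dt^2}\log\det(PGP|_V)=\langle\Phi,\Phi\rangle,\qquad
 \langle M,M'\rangle:=\tr\bigl(\Pi M(1-\Pi)M'\bigr).
\]
We have \(\Pi=\Pi P\), \(1-\Pi=Q(1-\Pi)\) and \((1-\Pi)GP=0\). If
\([G,M']=O(1/x)\), it follows that
\[
\begin{aligned}
 \Pi M(1-\Pi)&=\Pi(PMQ)(1-\Pi),\\
 (1-\Pi)M'\Pi&=(1-\Pi)G(QM'P)(PGP)^{-1}P+O(1/x).
\end{aligned}
\]
Therefore
\(|\langle M,M'\rangle|\le C\|PMQ\|_2\,(\|QM'P\|_2+o(1))\).

By Proposition~\ref{prop:form} we can write \(\Phi=M+M^*+M_0\), where
\(M=\Op(\chi F(w))\) and \(\limsup\|[P,M_0]\|_2\le\varepsilon\). All three
matrices commute with \(G\) up to \(O(1/x)\). Since
\(\|QMP\|_2=\|PM^*Q\|_2\to0\),
\[
\begin{aligned}
 \langle\Phi,\Phi\rangle
 &=\langle M,M^*\rangle-\langle M^*,M\rangle+O(\varepsilon)+o(1)\\
 &=\tr\Pi[M,M^*]+O(\varepsilon)+o(1),
\end{aligned}
\]
where the constant in \(O(\varepsilon)\) does not depend on \(F\). By
\eqref{eq:HS}, \(\Pi-P=QGP(PGP)^{-1}P\) is bounded in \(\|\cdot\|_2\), whereas
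\(\|[M,M^*]\|_2\to0\). So we may replace \(\Pi\) by \(P\) in the trace. By
\eqref{eq:area} its limit is
\(\frac12\cB(2\Re F(w))=\frac12\cE(\varphi)+O(\varepsilon)\). Let
\(\varepsilon\to0\) and integrate twice in \(t\).
\end{proof}

Suppose now that \(g\ge0\). The difference
\(\mathsf J=X(\kappa)-X(\lambda)=x^{-1}\sum_ig(i/x)J_i\) is bounded and
nonnegative. For \(0<c<1\) put
\[
 \vartheta(c,u)=\frac1\pi\arctan\frac{2c\sin\pi\varrho(u)}{1-c^2}.
\]
As \(c\uparrow1\), this increases to \(\frac12\one_\cL(u)\), where
\(\cL=\{0<\varrho<1\}\).

\begin{lemma}\label{lem:jumps}
Let \(0<q<1\) and \(t\ge0\). Under \(\QQ_q\) reweighted by
\(e^{-tx\mathsf J}\), the mean of \(\mathsf J\) tends to
\(\int g(u)\,\vartheta(qe^{-tg(u)},u)\,du\).
\end{lemma}
\begin{proof}
Put \(c(u)=qe^{-tg(u)}\). The reweighting replaces \(T_q\) by
\(T=(1+c(\sN)S)(1-c(\sN)S)^{-1}\), whose Hermitian part is again bounded
below. The mean of \(\mathsf J\) is \(-x^{-1}\tr((PTP)^{-1}P\,\partial_tT)\).
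By \eqref{eq:HS}, both \([P,T]\) and \((PTP)^{-1}P-PT^{-1}P\) are bounded in
\(\|\cdot\|_2\). So the trace is \(\tr(PT^{-1}\partial_tT)+O(\sqrt x)\).
Expand in powers of \(c(\sN)S\) and apply \eqref{eq:weyl}. The mean tends to
\[
 \int W\,g(u)\,\frac{2c(u)z}{1-c(u)^2z^2}\,\frac{du\,d\theta}{2\pi}.
\]
By Lemma~\ref{lem:geometry}, the angular integral runs over
\(|\theta|<\pi\varrho(u)\), and it equals \(\vartheta(c(u),u)\).
\end{proof}

\subsection{The free boundary}

\begin{proposition}\label{prop:poisson}
Under \(\PP_1\), the centered variables \(X[\varphi']\) converge jointly, with
all moments, to Gaussian variables with covariance \(\cE\).
\end{proposition}
\begin{proof}
First let \(g\ge0\). Write \((\kappa_q,\lambda_q)\) for a pair with law
\(\QQ_q\), and \(\mathsf J_q\) for the corresponding value of \(\mathsf J\).
By Lemma~\ref{lem:double}(a),
\begin{equation}\label{eq:sum}
 X(\lambda^1)+X(\lambda^2)\overset{\text{law}}=2X(\kappa_1)-\mathsf J_1 .
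\end{equation}
By Lemma~\ref{lem:double}(b), \(X(\kappa_0)\) lies stochastically between
\(X(\kappa_1)-C\) and \(X(\kappa_1)\). Lemma~\ref{lem:qclt} with \(q=0\) thus
shows that \eqref{eq:sum} has bounded centered moments of every order. The
same then holds for \(X(\lambda^1)\).

Put \(\eta=\int_{\R\setminus\cL}g\). Couple \(\kappa_q\subseteq\kappa_1\).
Since \(\E X(\lambda_1)\le\E X(\lambda_q)\) and \(\E J_i\le1/2\) under
\(\QQ_1\), Lemma~\ref{lem:jumps} gives
\begin{equation}\label{eq:squeeze}
 \E|X(\kappa_1)-X(\kappa_q)|\le\E\mathsf J_1-\E\mathsf J_q
 \le\int g\,\bigl(\tfrac12-\vartheta(q,\cdot)\bigr)+o(1).
\end{equation}
The integral tends to \(\eta/2\) as \(q\uparrow1\).

Next we control \(\mathsf J_1\). In the box we have
\(|\kappa/\lambda|\le2k\), so \(\QQ_1\le q^{-2k}\QQ_q\). Integrating
Lemma~\ref{lem:jumps} in \(t\) yields
\[
 \limsup\frac1x\log\E e^{-tx\mathsf J_1}
 \le-2K\log q-\int_0^t\!\int g(u)\,\vartheta(qe^{-t'g(u)},u)\,du\,dt' .
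\]
Let \(q\uparrow1\). The right side then becomes \(-t(\frac12\int_\cL g-o(1))\)
as \(t\downarrow0\). By Markov's inequality,
\(\mathsf J_1\ge\frac12\int_\cL g-\varepsilon\) with probability tending to
one, for each \(\varepsilon>0\). Since \(\E\mathsf J_1\le\frac12\int g+o(1)\),
we obtain
\[
 \limsup\E\Bigl|\mathsf J_1-\tfrac12\int_\cL g\Bigr|\le\eta/2 .
\]
Combine this with \eqref{eq:squeeze} and Lemma~\ref{lem:qclt}. The centered
law of \eqref{eq:sum} is asymptotically within \(C\eta\) of
\(\mathcal N(0,2\cE(\varphi))\) in the \(L^1\) Wasserstein distance, with an
absolute constant \(C\).

To remove \(\eta\), write \(g=g_1+g_2\) with smooth \(g_1,g_2\ge0\) such that
\(\int_{\R\setminus\cL}g_1<\varepsilon\) and \(\int_\cL g_2<\varepsilon\). The
probability of \(\mathcal C_i\) is at most the mean number of particles in
\(\{i-1,i\}\), and also at most the mean number of holes. The mean density
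converges weakly to \(\varrho\), and \(\min(\varrho,1-\varrho)\) is concave in
\(\varrho\). So Lemma~\ref{lem:variance} gives, for \(\beta=1,2\),
\[
 \limsup\Var_\beta X[g_2]\le2\|g\|_\infty\int g_2\min(\varrho,1-\varrho)
 \le\|g\|_\infty\,\varepsilon .
\]
For \(\beta=2\), the left side is \(\frac12\cE(\varphi_2)\), where
\(\varphi_2'=g_2\). Thus \(g_2\) has a small effect on both the statistic and
the predicted variance. Apply the previous bound to \(g_1\) and let
\(\varepsilon\to0\). The centered law of \eqref{eq:sum} converges to
\(\mathcal N(0,2\cE(\varphi))\), with all moments.

The cumulants of \eqref{eq:sum} are twice those of \(X(\lambda^1)\). This
proves the assertion for one nonnegative \(g\). Nonnegative functions form a
convex cone that spans \(C_c^\infty(\R)\), so polarization gives all joint
cumulants.
\end{proof}

\subsection{Fixed size}\label{sec:fixed}

\begin{proof}[Proofs of Theorems~\ref{thm:shape} and~\ref{thm:clt}]
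Applying Section~\ref{sec:shape} with \(x\sim\tau\sqrt n\) gives the
assertions about \(U\), \(\cD\) and \(\omega_\tau\) for every \(\tau\). It
also gives
\[
 n^{-1}\E_1|\lambda/\mu|\longrightarrow a(\tau):=\tfrac12\int(\omega_\tau-\omega_0).
\]
By \eqref{eq:size}, \(\E_1|\lambda/\mu|=x+x^2+\E d\), and \(\E d\) is
nondecreasing in \(x\). So \(a(\tau)-\tau^2\) is nondecreasing and \(a\) is
strictly increasing. Choose \(x\) with \(\E_1|\lambda/\mu|=n\); then
\(x\le\sqrt n\). By the first branching rule, \(n/x\) is the mean number of
addable boxes, which is at most \(1+\sqrt{2(m+n)}\). Hence \(x\ge c\sqrt n\).
Every limit point \(\tau\) of \(x/\sqrt n\) satisfies \(a(\tau)=1\). This
proves that \(\tau\) exists and is unique, and that \(x\sim\tau\sqrt n\).

By Lemma~\ref{lem:involution} we may cut off \(\varphi'\). Up to a constant,
\(X_n(\varphi)\) is then \(X[g_n]\) for a sequence \(g_n\) converging in
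\(C_c^\infty\). Proposition~\ref{prop:poisson} still applies: the change of
test function is negligible by Lemma~\ref{lem:variance}, and the moment bounds
are uniform for test functions bounded in \(C^1\) with a common compact
support. Put \(\bar X=X[g_n]-\E_1X[g_n]\). Then
\((\bar X,(|\lambda/\mu|-n)/\sqrt n)\) converges under \(\PP_1\) to the
Gaussian pair attached by \(\cE\) to \((\varphi,\mathrm{id})\). Its second
coordinate is nondegenerate by \eqref{eq:size}.

We now condition on the size. Fix infinite sequences of uniform fixed points
and transpositions. Let \(\bar X(j,l)\) be computed from the core and the
first \(j\) and \(l\) members of these sequences. Let \(\mathsf p_1\) and
\(\mathsf p_2\) be the Poisson weights of \(j\) and \(l\), extended by zero to
all real arguments. For a bounded Lipschitz function \(F\),
\[
 G(r):=\E_1\bigl[F(\bar X)\one_{\{|\lambda/\mu|=r\}}\bigr]
 =\sum_j\mathsf p_1(j)\,\E\Bigl[F\bigl(\bar X(j,\tfrac{r-d-j}2)\bigr)\,
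             \mathsf p_2\bigl(\tfrac{r-d-j}2\bigr)\Bigr].
\]
We have \(\mathsf p_2\le C/x\), \(|\mathsf p_2(l+1)-\mathsf p_2(l)|\le C/x^2\)
and \(\sum_j|\mathsf p_1(j+1)-\mathsf p_1(j)|\le Cx^{-1/2}\). By
Lemma~\ref{lem:involution}, shifting \(l\) or \(j\) by one gives
\[
 |G(r+2)-G(r)|\le Cx^{-2},\qquad |G(r+1)-G(r)|\le Cx^{-3/2}.
\]
So \(xG(n)\) differs by \(O(\varepsilon)+o(1)\) from the average of \(xG(r)\)
over \(|r-n|\le\varepsilon x\). The joint Gaussian limit evaluates this
average. Let \(\varepsilon\to0\) and divide by the same expression with
\(F=1\). Under \(M_{\mu,n}\), the variable \(\bar X\) converges in law to the
first Gaussian coordinate conditioned on the vanishing of the second. This has
the stated variance. We also get \(\PP_1(|\lambda/\mu|=n)\ge c/x\), which
justifies the cutoff at fixed size.

For moments, let \(l_0=\lfloor x^2/2\rfloor\). Then
\(|\bar X-\bar X(j,l_0)|\le C|l-l_0|/x\). So \(\bar X(j,l_0)\) has bounded
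moments, and it is independent of \(l\). Moreover
\(\mathsf p_2(l)(1+|l-l_0|/x)^r\le C_r/x\) for all \(l\). Hence
\(\E_1[|\bar X|^r\one_{\{|\lambda/\mu|=n\}}]\le C_r'/x\). All conditional
moments are bounded, so they converge and we may center by the exact mean.
Linearity in \(\varphi\) gives joint convergence, and
Theorem~\ref{thm:clt} follows.

Finally, \(\bar X\) is bounded in probability under \(M_{\mu,n}\). So the
rescaled profile converges weakly to \(\omega_\tau\) in probability. The
profiles are \(1\)-Lipschitz and, with probability tending to one, equal
\(|u|\) outside a fixed interval. The convergence is therefore uniform.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ellipse}]
Measure lengths in units of \(\sqrt N\). Then
\(\pi\varrho_0(s)=\arccos(s/2\sqrt t)\) for \(|s|<2\sqrt t\), and the area
condition reads \(\int(\omega_\tau-\omega_0)=2(1-t)\). Take \(\tau=1-t\).
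Parametrize the ellipse with semiaxes \(1\pm t\) by \(\zeta=\xi+t/\xi\),
\(\sqrt t\le|\xi|\le1\). In its upper half define \(U\) by
\[
 U_s=\log|\xi|,\qquad U_y=\arcsin(y/\tau)-\arg\xi,\qquad U(\ii\tau)=0,
\]
and extend it evenly in \(y\). The gradient is \(0\) on the right half of the
boundary and \((0,b')\) on the left half. Extend \(U\) by \(0\) to the right
and by \(b\) to the left. Since \(U_s<0\) inside the ellipse and
\(\arg\xi=\pi\varrho_0\) on the real axis, \(U\) solves \eqref{eq:obstacle}
and \(\cD\) is the ellipse.

At \(\xi=e^{\ii\theta}\) we have \(u(\zeta)=2\cos\theta\). Hence
\(\pi\varrho(u)=\arccos(u/2)\) and \(\omega_\tau=\Omega\), so the area
condition holds. The harmonic extension of \(\cos r\theta\) is
\(\Re(\xi^r+t^r\xi^{-r})/(1+t^r)\). These functions are orthogonal for the
Dirichlet integral, with squared norms \(\pi r(1-t^r)/(1+t^r)\). The function
\(\mathrm{id}\) is the mode \(r=1\), and \(2r^{-1}\cos r\theta\) is a
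primitive of \(\mathsf u_{r-1}\). Now apply Theorem~\ref{thm:clt}.
\end{proof}

\section{Conclusion and future directions}

The difference degree of a corner polynomial is its Kerov degree. For inner
diagrams with \(O(\sqrt n)\) rows and columns, a single obstacle problem
determines both the limit shape and the Gaussian covariance under
\(M_{\mu,n}\), with no regularity assumption on the inner profile.

Two questions are not settled here. Our proof uses the bound on \(\mu_1\) and
\(\ell(\mu)\) to work with matrices of size \(O(\sqrt n)\), so it does not
cover inner diagrams with longer rows or columns. We also center by exact
means. For fixed \(\mu\), the constant-order term of the mean is known
\cite[Theorem 1.10]{HX}. For growing \(\mu\) it depends on more than the
limiting profile, and we have not computed it.

\end{document}
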